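\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand\pmlg{\textsf{PMLG}\xspace}
\newcommand\ov{\textsf{OV}\xspace}
\newcommand\seth{\textsf{SETH}\xspace}
\newcommand\fsh{\textsf{FSH}\xspace}
\newcommand\poly{\operatorname{poly}}
\newcommand\Sat{\operatorname{Sat}}
\newcommand\op[1]{\mathsf{#1}}

\title{Exact Pattern Matching in Graphs:\\ Tight Logarithmic Factors for Zig-Zag Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact pattern matching in labeled graphs asks whether some walk of a graph $G=(V,E)$ spells a pattern $P[1..m]$. Equi, Grossi, M\"akinen and Tomescu proved that, under the Orthogonal Vectors hypothesis, the $O(|E|\,m)$ running time admits no polynomial improvement even on undirected paths (\emph{zig-zag matching}) and on deterministic directed acyclic graphs (DAGs). We determine how many logarithmic factors can be saved in the first case. Binary zig-zag matching can be solved in $O(|E|\,m/\log^2(|E|+m)+|E|+m)$ time, and replacing the exponent $2$ by $2+\epsilon$ would refute the Formula-SAT hypothesis of Abboud and Bringmann. The same lower bound holds for deterministic DAGs of total degree three and for regular expression matching, where the previous exponents were $10+\epsilon$ and $7+\epsilon$. For regular expressions it matches a recent algorithm of Bille and G{\o}rtz. These hard instances have very unequal sizes. For polynomially related sizes we obtain the exponent $5+\epsilon$ for paths and regular expressions, and $6+\epsilon$ for deterministic DAGs. We also derive both of the original lower bounds from weaker hypotheses, which concern formulas and branching programs in place of orthogonal vectors.
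\end{abstract}

\section{Introduction}

Finding a walk that spells a given string is a basic operation on genome graphs and graph databases. In the \emph{Pattern Matching in Labeled Graphs} (\pmlg) problem we are given a node-labeled graph $G=(V,E,L)$ and a pattern $P$ of length $m$, and must decide whether such a walk exists. With one character per node, $O(|V|+|E|\,m)$ time suffices~\cite{ALL00}.

Equi, Grossi, M\"akinen and Tomescu~\cite{EGMT19a} ruled out $O(|E|^{1-\epsilon}m)$ and $O(|E|\,m^{1-\epsilon})$ time under the \emph{Orthogonal Vectors} (\ov) hypothesis for two very restricted classes. One consists of the binary deterministic DAGs in which indegree plus outdegree is at most three. The other consists of the undirected paths, on which the pattern may move back and forth. Their paths use six letters, and the conference version~\cite{EGMT19b} states the result for two. The \ov hypothesis used to draw its main support from the Strong Exponential Time Hypothesis (\seth). Refutations of \seth were announced in October 2026, while the \ov hypothesis remains open; see the account in~\cite{Chu26}. It is therefore useful to have lower bounds that need neither.

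Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16} introduced reductions from the satisfiability of formulas and branching programs to string problems. Such reductions also give evidence against saving logarithmic factors. Abboud and Bringmann~\cite{AB18} proposed the \emph{Formula-SAT hypothesis} (\fsh) for this purpose, and showed that it forbids saving a factor $\log^{7+\epsilon}$ in regular expression matching, among other problems. The work closest to ours is by Gibney, Hoppenworth and Thankachan~\cite{GHT21}. They reduced Formula-SAT to \pmlg on DAGs, obtained the exponent $10+\epsilon$, and announced extensions to deterministic DAGs and to planar graphs of degree three. We know of no reduction of this kind for undirected paths. On the algorithmic side, Bille and G{\o}rtz~\cite{BG26} recently saved a factor $\log^2$ in regular expression matching over constant alphabets. They report $7+\epsilon$ as the best lower bound, and note that the recent refutations do not refute \fsh.

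In this work we lower all these exponents to $2+\epsilon$, which is tight for zig-zag matching and for regular expressions. The table gives exponents $c$ for which a speed-up by $\log^c$ of the input size refutes \fsh.
\begin{center}
\begin{tabular}{l|c|cc|c}
 & previous & all sizes & polynomially & achieved by\\
 & bound & & related sizes & an algorithm\\ \hline
binary undirected paths & -- & $2+\epsilon$ & $5+\epsilon$ & $2$\\
binary deterministic DAGs & $10+\epsilon$ & $2+\epsilon$ & $6+\epsilon$ & \\
regular expressions & $7+\epsilon$ & $2+\epsilon$ & $5+\epsilon$ & $2$
\end{tabular}
\end{center}
In the instances behind the exponent $2+\epsilon$, one of the two sizes is subpolynomial in the other. For polynomially related sizes we improve the known exponents but do not close the gap, and for DAGs we claim no matching algorithm. We also weaken the hypothesis needed to exclude polynomial improvements. For paths we go from orthogonal vectors to arbitrary formulas, and for deterministic DAGs from formulas to arbitrary branching programs.

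The reductions of~\cite{AB18,GHT21} copy the formula into both sides of the instance, so its size is paid for at least twice. Ours place it on one side only. Different starting nodes of the match then try different assignments at the same time. This lets us simplify the formula separately for each assignment to most of its variables, which shrinks it by an almost quadratic factor.

Several ingredients are borrowed. The shrinkage theorem is due to H{\aa}stad~\cite{Has98} and Tal~\cite{Tal14}, and cutting a formula into small pieces before applying it follows~\cite{IMZ12,Tal14}. Trees of restrictions are standard in Formula-SAT algorithms~\cite{San10,KRT13}. Our evaluation of formulas without crossing wires is related to the mazes of Barrington, Lu, Miltersen and Skyum~\cite{BLMS98}. Encoding a bit by a fold of the walk comes from~\cite{EGMT19a}, and heights are the usual tool for homomorphisms of oriented paths (see, e.g.,~\cite{HN05}).

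\section{Definitions}

Logarithms are in base two, and $\tilde O$ hides factors polylogarithmic in its argument.

\begin{definition}[Labeled graph and match]
A \emph{labeled graph} $G=(V,E,L)$ is a directed or undirected graph with a labeling $L:V\to\Sigma$. A \emph{match} for $P[1..m]$ is a walk $v_1,\dots,v_m$, possibly repeating nodes, with $L(v_i)=P[i]$ for all $i$. A directed graph is \emph{deterministic} if the out-neighbors of each node have distinct labels. The \emph{total degree} of a node is its indegree plus its outdegree.
\end{definition}

\begin{problem}[\pmlg]
Given a labeled graph $G$ and a pattern $P$, decide whether $P$ has a match in $G$.
\end{problem}

A \emph{formula} is a binary tree of $\wedge$ and $\vee$ gates whose leaves are literals or constants. Its size $|F|$ is its number of leaves. A \emph{branching program} is a DAG with a start node, one accepting sink and one rejecting sink. Each non-sink node tests a variable and has one outgoing edge for each outcome. Its size is its number of nodes.

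In the \emph{Formula-Pair} problem~\cite{AB18} we are given sets $X,Y\subseteq\{0,1\}^d$ of $N$ vectors each and a formula $F(x,y)$ of size $s\ge d$. We ask whether $F(x,y)=1$ for some $x\in X$ and $y\in Y$. In \emph{BP-Pair}, $F$ is a branching program. The \emph{Formula-Pair hypothesis} and the \emph{BP-Pair hypothesis} state that the respective problem has no $O(N^{2-\epsilon}\poly(s))$-time algorithm for any $\epsilon>0$. The \ov hypothesis is the same statement for the single formula $\bigwedge_h(\neg x_h\vee\neg y_h)$. Since formulas have branching programs of linear size,
\[
\text{\ov hypothesis}\ \Longrightarrow\ \text{Formula-Pair hypothesis}\ \Longrightarrow\ \text{BP-Pair hypothesis}.
\]
By listing the assignments to each half of the variables, a refutation of either pair hypothesis gives an $O((2-\delta)^n)$-time satisfiability algorithm for formulas, respectively branching programs, with $n$ variables and size $2^{o(n)}$. The latter class includes general circuits with $n^{2-\Omega(1)}$ gates, because circuits of size $S$ can be evaluated in space $\tilde O(\sqrt S)$~\cite{Wil25}.

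The hypothesis \fsh~\cite[Hypothesis~1.1]{AB18} states that there is no $\eta>0$ for which satisfiability of formulas with $n$ variables and size $n^{3+\eta}$ can be decided in $O(2^n/n^\eta)$ time. We use the machine conventions of~\cite{AB18,GHT21}. Every algorithm runs on a word RAM with words logarithmic in its own input size. Consequently, when a satisfiability algorithm calls a subroutine on an input of size $2^{\Theta(n)}$, each step of the subroutine costs $n^{1+o(1)}$ time.

We say that an algorithm for a problem with two size parameters $a,b$ \emph{saves $c$ logarithms} if it runs in time
\[
O\bigl(ab/\log^c(a+b)\bigr)+\tilde O(a+b).
\]
An instance is \emph{balanced} if $a\le b^2$ and $b\le a^2$. For \pmlg the parameters are $|E|$ and $m$. Our results are as follows.

\begin{theorem}\label{thm:dag}
Let $\epsilon>0$ be a constant, and restrict \pmlg to deterministic DAGs of total degree at most three over a binary alphabet.
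\begin{enumerate}
\item[(a)] No algorithm runs in $O(|E|^{1-\epsilon}m)$ or $O(|E|\,m^{1-\epsilon})$ time, unless the BP-Pair hypothesis fails.
\item[(b)] No algorithm saves $2+\epsilon$ logarithms, and none saves $6+\epsilon$ logarithms on balanced instances, unless \fsh fails.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:path}
Let $\epsilon>0$ be a constant, and restrict \pmlg to undirected paths over a binary alphabet.
\begin{enumerate}
\item[(a)] No algorithm runs in $O(|E|^{1-\epsilon}m)$ or $O(|E|\,m^{1-\epsilon})$ time, unless the Formula-Pair hypothesis fails.
\item[(b)] No algorithm saves $2+\epsilon$ logarithms, and none saves $5+\epsilon$ logarithms on balanced instances, unless \fsh fails.
\item[(c)] The problem can be solved in $O(|E|\,m/\log^2(|E|+m)+|E|+m)$ time.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:regex}
Theorem~\ref{thm:path}(b) also holds for matching a regular expression of size $a$ against a text of length $b$ over four letters, whether the whole text or some substring has to match. The exponent $2+\epsilon$ is obtained on instances with $a=b^{o(1)}$.
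\end{corollary}

For constant alphabets and $a\le b^{1-\Omega(1)}$, the algorithm of~\cite{BG26} matches the whole text in $O(ab/\log^2b+b)$ time, so the exponent $2$ is tight there as well. All our reductions are deterministic.

\section{Shrinking Formulas}

We first turn one formula into a long list of small formulas on few variables. Let $\mathcal L(f)$ be the least size of a formula for a non-constant function $f$, and let $\mathcal L(f)=0$ if $f$ is constant. A \emph{$p$-random restriction} $\rho$ treats the variables independently: it leaves each free with probability $p$, and otherwise fixes it to a uniform bit. Tal's form~\cite{Tal14} of the shrinkage theorem states that
\begin{equation}\label{eq:tal}
\mathbb E\,[\mathcal L(f|_\rho)]=O\Bigl(p^2\mathcal L(f)+p\sqrt{\mathcal L(f)}\Bigr),
\end{equation}
with an absolute constant. To make this algorithmic, we apply it only to pieces of constant size. The following decomposition is known~\cite{IMZ12,Tal14}, and we include a proof.

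\begin{lemma}\label{lem:pieces}
Given a formula $F$ of size $s$ and an integer $\ell\ge1$, one can find in polynomial time formulas $T_1,\dots,T_r$ of size at most $2\ell$, with $r\le10s/\ell+1$, and a formula $\Phi$ using each of its $r$ inputs once and unnegated, such that $F\equiv\Phi(T_1,\dots,T_r)$.
\end{lemma}
\begin{proof}
Call a node \emph{heavy} if it has more than $\ell$ leaves below it. If the root is not heavy, take $r=1$. Otherwise, at most $s/\ell$ heavy nodes have no heavy child, and fewer have two. The other heavy nodes form at most $2s/\ell$ maximal chains, and each of them has one side formula of size at most $\ell$.

Cut each chain greedily into segments whose side formulas have total size at most $\ell$. Two consecutive segments together exceed $\ell$, so there are at most $4s/\ell$ segments in all. A segment computes a monotone function $C(h)$ of the value $h$ entering from below. We may thus replace it by $C(0)\vee(h\wedge C(1))$, where $C(0)$ and $C(1)$ have size at most $\ell+1$. The pieces $T_i$ are these two formulas for each segment, and the two children of each heavy node with no heavy child.
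\end{proof}

\begin{lemma}\label{lem:shrink}
Fix $\eta\in(0,1)$. Given a formula $F$ with $n$ variables and size $s=\poly(n)$, one can compute $k=\Theta(n^\eta)$ and a list of $2^{n-k}$ formulas on $k$ variables, in $2^{n-k/2}\poly(n)$ time, such that:
\begin{itemize}
\item $F$ is satisfiable if and only if some formula in the list is;
\item each formula has size at most $s$, and their average size is $O(s\,n^{3\eta-2}+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $q\ge16$ be a constant integer, to be chosen below. We describe one round, applied to a formula $F'$ of size $s'$ on $\nu$ variables, where $\nu$ is large in terms of $q$.

\textbf{One round.} Apply Lemma~\ref{lem:pieces} with $\ell=q^2$. Given a set $K$ of $\lceil\nu/q\rceil$ variables and an assignment $\alpha$ to the others, replace each restricted piece by a smallest equivalent formula, and call the result $F'_{K,\alpha}$. This takes polynomial time, as the pieces have constant size.

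By~\eqref{eq:tal}, under a $(1/q)$-random restriction each new piece has expected size bounded by an absolute constant. Now choose $K$ and $\alpha$ uniformly instead. A piece involves at most $2q^2$ variables. As $\nu\to\infty$, the restriction induced on them converges in distribution to a $(1/q)$-random one. Hence, for large $\nu$, no outcome is more than twice as likely as before. It follows that some $K$ satisfies
\[
\mathbb E_\alpha|F'_{K,\alpha}|\le C(s'/q^2+1),
\]
where $C$ does not depend on $q$. We find the best $K$ by trying all $\binom{\nu}{\lceil\nu/q\rceil}\le2^{\nu/2}$ sets. For each of them the expectation is computed piece by piece in polynomial time. For every $\alpha$ we then output $F'_{K,\alpha}$, or the plain restriction of $F'$ if that is smaller.

\textbf{Iteration.} Choose $q$ with $C\le q^\eta$. Start from the list containing only $F$, and perform $t=\lfloor(1-\eta)\log_qn\rfloor$ rounds on all its members. After $i$ rounds the list has $2^{n-n_i}$ formulas, each on its own set of $n_i=\lceil n/q^i\rceil$ variables. Put $k=n_t=\Theta(n^\eta)$. The average sizes satisfy $s_{i+1}\le q^{\eta-2}s_i+C$. Since $q^t\ge n^{1-\eta}/q$ and $(2-\eta)(1-\eta)\ge2-3\eta$, we get
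\[
s_t\le s\,q^{-(2-\eta)t}+2C=O(s\,n^{3\eta-2}+1).
\]
Round $i+1$ takes $(2^{n-n_i/2}+2^{n-n_{i+1}})\poly(n)\le2^{n-k/2}\poly(n)$ time.
\end{proof}

The next lemma says what our graph constructions have to achieve. A \emph{formula list} consists of $M\ge2^k$ formulas on $k$ variables, of total size $\sigma$, each of size at most $s$, where $s\ge4$ and $3s\le2^k$. The list is \emph{satisfiable} if one of its members is.

\begin{lemma}\label{lem:transfer}
Let $\kappa\in\{1,2\}$. Suppose that satisfiability of a formula list reduces, in $\tilde O(\sigma)$ time, to one instance of a problem $Q$ whose size parameters satisfy
\[
2^k\le a\le2^k(k\log s)^{O(1)},\qquad M\le b\le\sigma(k\log s)^{O(1)},\qquad ab\le2^k\sigma\,k^\kappa(\log s)^{O(1)}.
\]
Then \fsh fails if, for some $\epsilon>0$, an algorithm for $Q$ saves $2+\epsilon$ logarithms, or saves $4+\kappa+\epsilon$ logarithms on balanced instances. The first case uses only instances with $a=b^{o(1)}$.
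\end{lemma}
\begin{proof}
Assume $\epsilon<1$ and put $\eta=\epsilon/8$. Let $F$ have $n$ variables and size $s=n^{3+\eta}$, with $n$ large.

In the first case, Lemma~\ref{lem:shrink} gives a formula list with $k=\Theta(n^\eta)$, $M=2^{n-k}$ and $\sigma=O(2^{n-k}n^{1+4\eta})$. Thus $a=2^{o(n)}$, $\log b=\Theta(n)$ and $ab\le2^nn^{1+6\eta+o(1)}$. Building the instance and paying the term $\tilde O(a+b)$ take $2^{n-k/2}\poly(n)$ time, which is negligible. Including the cost of simulating long words, the remaining time is
\[
n^{1+o(1)}\cdot\frac{2^nn^{1+6\eta}}{n^{2+\epsilon}}=2^nn^{-2\eta+o(1)}=O(2^n/n^\eta).
\]

In the second case, put $k=\lfloor n/2\rfloor$ and list all restrictions of $F$ to its first $k$ variables, so that $\sigma=2^{n-k}s$. Both $a$ and $b$ are $2^{n/2+o(n)}$, so the instance is balanced, and $ab\le2^nn^{3+\eta+\kappa+o(1)}$. The total time is $2^nn^{\eta-\epsilon+o(1)}=O(2^n/n^\eta)$.
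\end{proof}

\section{Deterministic DAGs}

The graph will store a sequence of programs, and the pattern will contain a clock. Along any match, the difference between the position in the graph and the clock is constant. We use the bits of this difference as an assignment.

\subsection{Programs}

A \emph{register program} of width $w\ge2$ acts on one register with values in $\{0,\dots,w-1\}$. It is a nonempty sequence of \emph{commands} $(p,\zeta,q)$, where $p\ne1$ and $\zeta$ is a literal or a constant. The command sets the register to $q$ if it holds $p$ and $\zeta$ is true, and does nothing otherwise. We call $p$ its \emph{source}. The register starts at $0$, and the program \emph{accepts} if it reaches $1$, a value that it can never leave.

\begin{lemma}\label{lem:programs}
A branching program of size $s$ can be converted into a register program of width $O(s)$ and length $O(s)$. A formula of size $s$ can be converted into one of width $\lfloor\log s\rfloor+3$ and length less than $3s$.
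\end{lemma}
\begin{proof}
For a branching program, which we may assume does not start at a sink, use the nodes as values. The start node is $0$ and the accepting sink is $1$. Write one command for each edge, in topological order of the tails.

For a formula $F$, take distinct values $p,t,f$ and a set $Z$ of at least $\lfloor\log|F|\rfloor$ further values. We build commands, all with sources in $\{p\}\cup Z$, that turn $p$ into $t$ if $F$ is true and into $f$ otherwise. A leaf $\zeta$ gives $(p,\zeta,t),(p,\mathrm{true},f)$. For $F=F'\wedge F''$ with $|F'|\le|F''|$, pick $z\in Z$ and write:
\begin{itemize}
\item the commands for $F'$, with $(p,z,f)$ in place of $(p,t,f)$ and with $Z\setminus\{z\}$;
\item the command $(z,\mathrm{true},p)$;
\item the commands for $F''$, with $(p,t,f)$ and $Z$.
\end{itemize}
The set $Z\setminus\{z\}$ is large enough because $|F'|\le|F|/2$. For an $\vee$ gate, use $(p,t,z)$ in the first step. The length is $3|F|-1$. At the root take $(p,t,f)=(0,1,2)$.
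\end{proof}

The rest of the section establishes the following reduction.

\begin{proposition}\label{prop:dag}
Let $Y\subseteq\{0,1\}^d$ be nonempty, with $d\ge0$. Let $\Pi_1,\dots,\Pi_M$ be register programs on variables $(y,u)\in\{0,1\}^d\times\{0,1\}^g$, of width $w$ and total length $\lambda$, each shorter than $D=2^g$. There are a binary pattern and a binary deterministic DAG of total degree at most three, with
\[
m=O\bigl(|Y|D(d+g)\log w\bigr),\qquad |E|=O\bigl((\lambda+|Y|D)(d+g)\,w\log w\bigr),
\]
that have a match if and only if some $\Pi_i$ accepts some $(y,u)$ with $y\in Y$. They satisfy $m\ge D$ and $|E|\ge M$, and can be built in time near-linear in the two upper bounds.
\end{proposition}

\subsection{Pattern}

The pattern encodes $\tau=2D|Y|+2$ \emph{records}, numbered $t=0,\dots,\tau-1$. A record consists of a two-bit type, a vector of $d$ bits, and the number $t\bmod D$, written with $g$ bits starting from the least significant.

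Records $0$ and $\tau-1$ have types $\op{first}$ and $\op{last}$, and carry the zero vector. The others form $|Y|$ groups of $2D$ consecutive records, one group carrying each $y\in Y$. Each group opens with a record of type $\op{new}$, and its remaining records have type $\op{plain}$. Let $\hat P$ be the word over $\{0,1,\#\}$ obtained by writing the records in order, each preceded by $\#$.

\subsection{Graph}

Write down the programs one after another, each as a $\op{begin}$ slot followed by one slot for each command. Add $\tau$ slots $\op{skip}$ at both ends, and number the slots $x=0,1,\dots$. Extend the register by an idle value $\bot$. When slot $x$ meets a record carrying $y$ and $t\bmod D$, the register $r$ changes as follows.
\begin{itemize}
\item Type $\op{first}$ requires $r=\bot$, and type $\op{last}$ requires $r=1$. Neither changes $r$.
\item Type $\op{new}$ sets $r$ to $\bot$, unless $r=1$.
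\item Type $\op{plain}$ executes the slot. A $\op{skip}$ does nothing. A $\op{begin}$ sets $r$ to $0$, unless $r=1$. A command is executed on $(y,u)$, where $u$ is the binary representation of $(x-t)\bmod D$.
\end{itemize}
A \emph{run with offset $o$} starts with any register value and lets slot $o+t$ meet record $t$, for $t=0,\dots,\tau-1$, satisfying all requirements. Throughout such a run, $u=o\bmod D$.

\begin{lemma}\label{lem:run}
A run exists if and only if some $\Pi_i$ accepts some $(y,u)$ with $y\in Y$.
\end{lemma}
\begin{proof}
($\Rightarrow$) The register starts at $\bot$ and ends at $1$. It first becomes $1$ at a command of some $\Pi_i$. It can leave $\bot$ only when a $\op{plain}$ record meets a $\op{begin}$ slot, so consider the last such event before that command. No $\op{new}$ record occurs in between, since the register would then have stayed at $\bot$. Thus all records in between are $\op{plain}$ and carry the same $y$, and the $\op{begin}$ slot is that of $\Pi_i$. The run has therefore executed a prefix of $\Pi_i$ on $(y,o\bmod D)$, starting from $0$ and reaching $1$.

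($\Leftarrow$) Let $x_0$ be the $\op{begin}$ slot of $\Pi_i$, and let $t_0$ be the $\op{new}$ record of $y$. Choose $t_1\in\{t_0+1,\dots,t_0+D\}$ with $x_0-t_1\equiv u\pmod D$. Start with $r=\bot$ at offset $o=x_0-t_1$; the padding ensures that all slots needed exist. The at most $D$ slots of $\Pi_i$ meet $\op{plain}$ records carrying $y$. Hence the register reaches $1$, if it has not done so earlier, and stays there.
\end{proof}

We implement the runs by a layered automaton over $\{0,1,\#\}$ with a partial deterministic transition function. Before each slot, and after the last one, there is a \emph{boundary layer} with one state for each register value. Boundary states read only $\#$, and no other state reads $\#$. After $\#$ the automaton reads the $d+g+2$ bits of a record, one per layer, and arrives at the updated register value in the next boundary layer. The last transition is absent if a requirement fails.

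A slot needs at most one bit of $y$ or of $(x-t)\bmod D$. Since $x$ is fixed for the slot, a bit of the difference is obtained by subtraction as the bits of $t$ arrive. It thus suffices to remember $r$, the type, a borrow and one result bit. Each layer has at most $\omega=O(w)$ states, and the paths spelling $\hat P$ correspond exactly to the runs.

It remains to pass to binary node labels. Let $h=\lceil\log3\omega\rceil$, give each of the three letters a two-bit name $c'c''$, and encode the letter as
\[
1\,1\,0\,c'\,0\,c''\,0^{h+1}.
\]
The pattern $P$ is the encoding of $\hat P$. For every state, build the trie of the strings $110c'0c''$ over the letters that it can read. Its root, labeled with the first $1$, is the \emph{entry} of the state. For every state with incoming transitions, also build a binary in-tree of nodes labeled $0$, with all leaves at depth $h$ and one leaf for each of these at most $3\omega$ transitions. Join its root to the entry of the state. Finally, for each transition, join the corresponding trie leaf to the corresponding in-tree leaf. This is the graph $G$.

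\subsection{Putting All Together}

\begin{proof}[Proof of Proposition~\ref{prop:dag}]
\textbf{Structure.} The graph is acyclic because the automaton is layered. Trie nodes have indegree at most one and outdegree at most two, and when they branch the labels differ. In-tree nodes have indegree at most two and outdegree one. So $G$ is deterministic and has total degree at most three.

\textbf{Correctness.} The only edges with both ends labeled $1$ are those leaving entries. As $P$ begins with $11$, a match starts at an entry, and each codeword then follows one transition. Thus $P$ has a match if and only if the automaton has a path spelling $\hat P$. Lemma~\ref{lem:run} applies.

\textbf{Cost.} There are $\lambda+M+2\tau=O(\lambda+|Y|D)$ slots. Each gives $O(d+g)$ layers, and each layer gives $O(w\log w)$ edges. The pattern has $\tau$ records of $O((d+g)\log w)$ characters. The lower bounds on $m$ and $|E|$ hold because each record and each slot contributes to them.
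\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dag}]
\textbf{Using the BP-Pair hypothesis.} For each $x\in X$, convert $F(x,\cdot)$ into a register program by Lemma~\ref{lem:programs}. Apply Proposition~\ref{prop:dag} with $2^g=O(s)$ larger than the program lengths, leaving the variables $u$ unused. Both $|E|$ and $m$ are at most $N\poly(s)$. Either running time in (a) then solves BP-Pair in $O(N^{2-\epsilon}\poly(s))$ time, where we may assume $\epsilon<1$.

\textbf{Using \fsh.} Convert the members of a formula list into register programs on the variables $u$. They have width $O(\log s)$, lengths below $3s\le2^k$, and total length below $3\sigma$. Apply Proposition~\ref{prop:dag} with $d=0$ and $g=k$. Since $2^k\le\sigma$, we obtain $m=O(2^kk\log s)$ and $|E|=O(\sigma k\log^2s)$. Lemma~\ref{lem:transfer} with $a=m$, $b=|E|$ and $\kappa=2$ proves (b).
\end{proof}

\section{Zig-zag Matching}

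Here the roles are exchanged: the graph stores the assignments and the pattern stores the formulas. Let $B$ be a cyclic binary string, indexed by the integers modulo $|B|$. For $k\le|B|$, its \emph{windows} are the strings $B_j=B[j]\cdots B[j+k-1]$. For a formula $F$ on variables $z_0,\dots,z_{k-1}$, let
\[
\Sat(F)=\{j\in\mathbb Z: F(B_j)=1\}.
\]

\begin{proposition}\label{prop:path}
Let $F_1,\dots,F_M$ be formulas on $k\le|B|$ variables, of total size $\sigma$, each of size at most $s$, where $s\ge2$. There are a binary pattern and a binary labeled undirected path, with
\[
M\le m=O(\sigma k\log^2s),\qquad |B|\le|E|=O(|B|\log^2s),
\]
that have a match if and only if some window of $B$ satisfies some $F_i$. They can be built in time near-linear in the two upper bounds.
\end{proposition}

We first evaluate the formulas by moving tokens along a line. We then express these moves by colors, the colors by heights, and the heights by bits.

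\subsection{Pattern}

Let $W=\lfloor\log s\rfloor+3$. The \emph{cells} are the integers. Cell $c=jW+r$, with $0\le r<W$, has \emph{position} $j$, \emph{track} $r$ and \emph{type} $\theta(c)=(r,B[j])$.

An \emph{instruction} $(\delta,U,U')$ consists of a direction $\delta\in\{+1,-1\}$ and two sets of types. It allows a token in cell $c$ to stay if $\theta(c)\in U$, and to move to $c+\delta$ if $\theta(c)\in U'$. A \emph{trajectory} for a sequence of instructions starts in any cell and takes one allowed action for each instruction. We follow the set $S$ of cells that a trajectory can occupy, and write $S_r=\{j:jW+r\in S\}$. Initially $S=\mathbb Z$. We use four operations.
\begin{itemize}
\item $\op{keep}(r)$ empties all tracks except $r$. It is one instruction, with $U$ the types of track $r$ and $U'=\emptyset$.
\item $\op{copy}(r)$, for $r<W-1$, adds $S_r$ to $S_{r+1}$. It is one instruction, with $\delta=+1$, $U$ all types, and $U'$ the types of track $r$.
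\item $\op{carry}(r,r')$ adds $S_r$ to $S_{r'}$ and empties $S_r$, provided the tracks strictly between them are empty. It consists of $|r-r'|$ instructions. Each forces one track to move a step towards $r'$ and all other tracks to stay.
\item $\op{test}(r,\zeta)$ replaces $S_r$ by $S_r\cap\Sat(\zeta)$. For a literal $\zeta$ on $z_i$, first move all tokens right $iW$ times, which takes $jW+r$ to $(j+i)W+r$. Then let all types stay except $(r,v)$, where $v$ is the bit that falsifies $\zeta$, and allow no move. Finally move all tokens left $iW$ times. For a constant $\zeta$, either do nothing or empty track $r$.
\end{itemize}
Tracks not mentioned in the stated effect are unchanged.

\begin{lemma}\label{lem:eval}
Let $F$ be a formula, and let $p<q$ be tracks with $q-p\ge\lfloor\log|F|\rfloor+1$. There is a sequence $\op{eval}(F,p,q)$ of $O(|F|kW)$ instructions with the following effect. If the tracks strictly between $p$ and $q$ are empty, it adds $S_p\cap\Sat(F)$ to $S_q$, empties $S_p$, and leaves all other tracks as they were.
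\end{lemma}
\begin{proof}
For a leaf $\zeta$ use $\op{test}(p,\zeta)$ and then $\op{carry}(p,q)$. For a gate, let $F'$ be the smaller child and $F''$ the other one, and define
\begin{align*}
\op{eval}(F'\vee F'',p,q)&=\op{copy}(p);\ \op{eval}(F',p+1,q);\ \op{eval}(F'',p,q),\\
\op{eval}(F'\wedge F'',p,q)&=\op{eval}(F',p,q-1);\ \op{carry}(q-1,p);\ \op{eval}(F'',p,q).
\end{align*}
We have $q-p\ge2$ and $\lfloor\log|F'|\rfloor\le\lfloor\log|F|\rfloor-1$, so the recursive calls have enough tracks.

In the first line, the first two steps add $S_p\cap\Sat(F')$ to $S_q$ and leave $S_p$ intact. In the second line, they replace $S_p$ by $S_p\cap\Sat(F')$ and leave $S_q$ intact. In both cases the intermediate tracks are empty again, and the last call gives the claimed effect. A leaf costs $O(kW)$ instructions and a gate costs at most $W$.
\end{proof}

The complete instruction sequence $I$ starts with $\op{keep}(0)$. It continues with
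\[
\op{copy}(0);\ \op{eval}(F_i,1,W-1)\qquad\text{for } i=1,\dots,M,
\]
and ends with $\op{keep}(W-1)$. It has $O(\sigma kW)$ instructions.

\begin{lemma}\label{lem:trajectory}
If $I$ has a trajectory, then some window satisfies some $F_i$. Conversely, if some window satisfies some $F_i$, then $I$ has a trajectory within the cells $W,\dots,(|B|+k)W-1$.
\end{lemma}
\begin{proof}
Before each $\op{copy}(0)$ we have $S_0=\mathbb Z$, and tracks $1,\dots,W-2$ are empty. By Lemma~\ref{lem:eval}, at the end $S_{W-1}=\bigcup_i\Sat(F_i)$ and all other tracks are empty. This proves the first claim. If the union is nonempty, it contains some $j$ with $1\le j\le|B|$. Consider a trajectory ending at position $j$. Its position changes only inside a $\op{test}$, where it grows by at most $k-1$ and returns. So it stays within positions $j,\dots,j+k-1$.
\end{proof}

\subsection{Graph}

\textbf{Colors.} Take the path with nodes $0,\dots,2(|B|+k)W$, where node $2c$ represents cell $c$. Give the edges $\{2c,2c+1\}$ and $\{2c+1,2c+2\}$ the colors $(\theta(c),\theta(c+1),1)$ and $(\theta(c),\theta(c+1),2)$, respectively. The track of $c$ determines that of $c+1$, so there are $\gamma=8W$ possible colors.

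Replace each instruction $(\delta,U,U')$ of $I$ by two sets of colors, with $\alpha,\alpha'$ ranging over types:
\begin{align*}
\delta=+1:&\quad\{(\alpha,\alpha',1)\},\quad\text{then}\quad\{(\alpha,\alpha',1):\alpha\in U\}\cup\{(\alpha,\alpha',2):\alpha\in U'\};\\
\delta=-1:&\quad\{(\alpha,\alpha',2)\},\quad\text{then}\quad\{(\alpha,\alpha',2):\alpha'\in U\}\cup\{(\alpha,\alpha',1):\alpha'\in U'\}.
\end{align*}
Let $C_1,\dots,C_{2|I|}$ be the resulting sequence. A walk is \emph{legal} if it starts at an even node, has $2|I|$ edges, and its $i$-th edge has a color in $C_i$.

From node $2c$, the first set of an instruction forces a step to $2c+\delta$. The second set allows a return to $2c$ exactly when $\theta(c)\in U$, and a step to $2(c+\delta)$ exactly when $\theta(c)\in U'$. Hence every legal walk gives a trajectory, and every trajectory within the cells of Lemma~\ref{lem:trajectory} gives a legal walk.

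\medskip\noindent
\textbf{Heights.} Number the colors $1,\dots,\gamma$ and put $H=3\gamma$, an even number. For a set $C$ of colors, the \emph{ascent} $A(C)$ is a sequence of heights from $0$ to $H$. It starts with $0$ and has one stage for each $e=1,\dots,\gamma$. Stage $e$ appends
\[
3(e-1)+(1,2,3)\quad\text{if }e\notin C,\qquad\qquad 3(e-1)+(1,2,1,2,3)\quad\text{if }e\in C.
\]
We call these stages \emph{straight} and \emph{folded}. Consecutive heights differ by one, and each of $0,3,\dots,H$ occurs exactly once.

To obtain $G$, replace each edge of color $e$ by a path whose nodes have the heights $A(\{e\})$, with height $0$ at the even endpoint and $H$ at the odd one. To obtain the pattern heights $h_1,\dots,h_m$, concatenate $A(C_1)$, the reverse of $A(C_2)$, $A(C_3)$, and so on, writing each shared endpoint once.

\medskip\noindent
\textbf{Bits.} Let $\beta(h)=\lfloor h/2\rfloor\bmod2$. A node of height $h$ gets the label $\beta(h)$, and the pattern is $P=\beta(h_1)\cdots\beta(h_m)$.

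\subsection{Putting All Together}

\begin{lemma}\label{lem:heights}
The path $G$ has a walk with heights $h_1,\dots,h_m$ if and only if a legal walk exists.
\end{lemma}
\begin{proof}
We first show that a path with heights $A(\{e\})$ has a walk with heights $A(C)$ if and only if $e\in C$. Each multiple of three occurs once in both sequences. So the walk must cross each stage of the path using exactly the corresponding stage of $A(C)$. A straight stage of the path can be crossed by either kind of stage. A folded stage has five edges, so it can be crossed by a folded stage but not by a straight one. The only folded stage of the path is stage $e$, which proves the claim. By reversing walks, the same holds for descents.

In $G$, the nodes of height $0$ are the original even nodes, and those of height $H$ are the original odd nodes. An ascent or descent of the pattern takes these two values only at its ends. It must therefore cross exactly one original edge. By the claim, the $i$-th of them can cross an edge if and only if the color of that edge is in $C_i$. Since $h_1=0$, the walk starts at an even node.
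\end{proof}

\begin{lemma}\label{lem:bits}
A walk in $G$ spells $P$ if and only if its heights are $h_1,\dots,h_m$.
\end{lemma}
\begin{proof}
One direction is immediate. For the other, let a walk with heights $h'_1,\dots,h'_m$ spell $P$. As $\beta(h'_1)=\beta(0)=0$, we have $h'_1=4j$ or $h'_1=4j+1$ for some $j$. Define $\varphi(h)=4j+h$ in the first case and $\varphi(h)=4j+1-h$ in the second. Then $\varphi$ preserves $\beta$ and adjacency of integers, and $\varphi(h_1)=h'_1$.

The two neighbors of any integer have different values of $\beta$. By induction, $h'_i=\varphi(h_i)$ for all $i$. The pattern takes every height in $\{0,\dots,H\}$, and $G$ has no others, so $\varphi$ maps this set into itself. Thus $\varphi$ is the identity or the map $h\mapsto H-h$. The latter would need $H=4j+1$, but $H$ is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
\textbf{Correctness.} By Lemmas~\ref{lem:heights} and~\ref{lem:bits}, $P$ has a match if and only if a legal walk exists. By the choice of the color sets and Lemma~\ref{lem:trajectory}, this happens if and only if some window satisfies some $F_i$.

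\textbf{Cost.} Every ascent has length $\Theta(W)$. The graph consists of $2(|B|+k)W$ ascents and the pattern of $2|I|=O(\sigma kW)$, with $|I|\ge M$. Both can be written out directly from their definitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
\textbf{Using the Formula-Pair hypothesis.} Let $k=2d+3$, and let $B$ be the concatenation of the strings $110y_10y_20\cdots y_d0$ over all $y\in Y$. A window begins with $11$ exactly when it is one of these strings. For each $x\in X$ take the formula
\[
z_0\wedge z_1\wedge F(x,\,z_3,z_5,\dots,z_{2d+1}).
\]
Some window satisfies one of these formulas if and only if the Formula-Pair instance is positive. Proposition~\ref{prop:path} gives $|E|,m\le N\poly(s)$, and (a) follows as for Theorem~\ref{thm:dag}.

\textbf{Using \fsh.} Given a formula list, let $B$ be a de Bruijn sequence of order $k$. This is a cyclic string of length $2^k$ whose windows are all the strings of $k$ bits, and it can be built in $2^k\poly(k)$ time. Proposition~\ref{prop:path} gives $|E|=O(2^k\log^2s)$ and $m=O(\sigma k\log^2s)$. Lemma~\ref{lem:transfer} with $a=|E|$, $b=m$ and $\kappa=1$ proves (b).

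\textbf{Upper bound.} We use standard tabulation in the style of~\cite{MP80}. Let $R_i$ be the set of nodes at which a match for $P[1..i]$ can end. Put $t=\lfloor\frac18\log(|E|+m)\rfloor$, which is positive except on inputs of constant size, and cut the path into blocks of $t$ nodes.

The part of $R_{i+t}$ in a block is determined by $7t$ bits: the labels and the bits of $R_i$ in that block and its two neighbors, and the next $t$ characters of $P$. We tabulate this function in $2^{7t}\poly(t)=O(|E|+m)$ time. A constant number of further tables, none of them larger, handle the blocks at the two ends and a final group of fewer than $t$ characters. Starting from $R_1$, we obtain $R_m$ with $O(\lceil|V|/t\rceil\lceil m/t\rceil)$ lookups. This proves (c).
\end{proof}

\section{Regular Expressions}

Closed walks on a path are described by nested stars, so the lower bound carries over with a constant-factor loss.

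\begin{proof}[Proof of Corollary~\ref{cor:regex}]
Let $G$ be a binary labeled path with nodes $0,\dots,\ell$, where $\ell=|E|\ge1$. Define
\[
\mathcal R_\ell=\#^*,\qquad
\mathcal R_i=\Bigl(\#\ \Big|\ \bigl(L(i+1)\,|\,\#\bigr)\,\mathcal R_{i+1}\,\bigl(L(i)\,|\,\#\bigr)\Bigr)^*\quad\text{for }0\le i<\ell.
\]
Consider walks in which a move reads either $\#$ or the label of the node entered, and which may also stand still while reading $\#$. By downward induction, $\mathcal R_i$ describes the words read by such walks from $i$ to $i$ that stay in $\{i,\dots,\ell\}$. Indeed, any such walk splits into pauses at $i$ and excursions beyond $i$.

We claim that $\mathcal R_0$ matches $\#^\ell P\#^\ell$ if and only if $P$ has a match in $G$. If it does match, the nodes entered while $P$ is read form a match. Conversely, given a match, use the first $\#^\ell$ to reach a neighbor of its first node, follow the match, and use the last $\#^\ell$ to return to $0$. Putting a fourth letter $\$$ at both ends of the expression and of the text makes substring matching equivalent to matching the whole text.

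Apply this to the instance built from a formula list in the proof of Theorem~\ref{thm:path}(b). The expression has size $a=\Theta(|E|)=O(2^k\log^2s)$. The text has length $b=m+2|E|+2=O(\sigma k\log^2s)$, because $2^k\le\sigma$. Lemma~\ref{lem:transfer} with $\kappa=1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB18} A.~Abboud and K.~Bringmann. Tighter connections between Formula-SAT and shaving logs. In \emph{ICALP}, 2018. arXiv:1804.08978.

\bibitem{AHVW16} A.~Abboud, T.~D. Hansen, V.~Vassilevska Williams, and R.~Williams. Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made. In \emph{STOC}, 2016.

\bibitem{ALL00} A.~Amir, M.~Lewenstein, and N.~Lewenstein. Pattern matching in hypertext. \emph{J. Algorithms}, 35(1), 2000.

\bibitem{BLMS98} D.~A.~M. Barrington, C.-J. Lu, P.~B. Miltersen, and S.~Skyum. Searching constant width mazes captures the $\mathrm{AC}^0$ hierarchy. In \emph{STACS}, 1998.

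\bibitem{BG26} P.~Bille and I.~L. G{\o}rtz. Faster regular expression matching via two-dimensional tabulation. arXiv:2611.04852, 2026.

\bibitem{Chu26} N.~Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.

\bibitem{EGMT19a} M.~Equi, R.~Grossi, V.~M\"akinen, and A.~I. Tomescu. On the complexity of exact pattern matching in graphs: determinism and zig-zag matching. arXiv:1902.03560, 2019.

\bibitem{EGMT19b} M.~Equi, R.~Grossi, V.~M\"akinen, and A.~I. Tomescu. On the complexity of string matching for graphs. In \emph{ICALP}, 2019.

\bibitem{GHT21} D.~Gibney, G.~Hoppenworth, and S.~V. Thankachan. Simple reductions from Formula-SAT to pattern matching on labeled graphs and subtree isomorphism. In \emph{SOSA}, 2021. arXiv:2008.11786.

\bibitem{Has98} J.~H{\aa}stad. The shrinkage exponent of de Morgan formulas is 2. \emph{SIAM J. Comput.}, 27(1), 1998.

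\bibitem{HN05} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. Finite paths are universal. \emph{Order}, 22, 2005.

\bibitem{IMZ12} R.~Impagliazzo, R.~Meka, and D.~Zuckerman. Pseudorandomness from shrinkage. In \emph{FOCS}, 2012.

\bibitem{KRT13} I.~Komargodski, R.~Raz, and A.~Tal. Improved average-case lower bounds for DeMorgan formula size. In \emph{FOCS}, 2013.

\bibitem{MP80} W.~J. Masek and M.~S. Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. Syst. Sci.}, 20(1), 1980.

\bibitem{San10} R.~Santhanam. Fighting perebor: new and improved algorithms for formula and QBF satisfiability. In \emph{FOCS}, 2010.

\bibitem{Tal14} A.~Tal. Shrinkage of De Morgan formulae by spectral techniques. In \emph{FOCS}, 2014.

\bibitem{Wil25} R.~R. Williams. Simulating time with square-root space. In \emph{STOC}, 2025.

\end{thebibliography}
\end{document}
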